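\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator\rk{rk}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Kzero{K_0}
\newcommand\Db{\mathbf{D}^{\mathrm{b}}}
\newcommand\catmod{\mathrm{mod}}
\newcommand\coh{\mathrm{coh}}
\newcommand\cO{\mathcal{O}}
\newcommand\hh{\mathrm{h}}
\newcommand\HH{\mathrm{H}}

\title[Embedding obstructions for surfaces]{An elementary proof of the embedding obstructions for derived categories of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Belmans and Raedschelders found two conditions which the Euler form of a finite-dimensional algebra must satisfy if its derived category embeds into that of a smooth projective surface. In this article we deduce both from two short lemmas on line bundles. The argument needs neither the Hodge index theorem, nor Riemann--Roch on the surface, nor the numerical Grothendieck group. It also yields a third condition, which we use to rule out an algebra satisfying the first two.
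\end{abstract}

\maketitle

\section{Introduction}
\label{section:introduction}
Let~$k$ be an algebraically closed field, and let~$A$ be a finite-dimensional $k$-algebra of finite global dimension. Orlov~\cite{orlov} realised~$\Db(\catmod/A)$ as a full subcategory of the derived category of a smooth projective variety, and one can ask how small the dimension of this variety can be. Curves of positive genus are excluded by a result of Okawa~\cite{okawa}. For surfaces, Belmans and Raedschelders~\cite[theorem~1.1]{br} obtained the following obstructions, working in characteristic~$0$. Here~$\chi_A^-$ and~$\chi_A^+$ are the anti-symmetrisation and the symmetrisation of the Euler form of~$A$.

\begin{theorem}[see corollaries~\ref{corollary:rank} and~\ref{corollary:signature}]
  \label{theorem:main}
  Let~$S$ be a smooth projective surface, and suppose that there is a fully faithful $k$-linear exact functor
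  \begin{equation}
    \label{equation:embedding}
    \Phi\colon\Db(\catmod/A)\hookrightarrow\Db(\coh/S).
  \end{equation}
  Then~$\chi_A^-$ has rank at most~$2$, and every subspace on which~$\chi_A^+$ is negative definite has dimension at most~$2$.
\end{theorem}

The proof in~\cite{br} describes the numerical Grothendieck group of~$S$ by means of Grothendieck--Riemann--Roch and the finiteness of the Picard number~$\rho$. It then writes down the matrices of both forms, and finds the signature from the Hodge index theorem, treating~$\rho=1$ and~$\rho\geq2$ separately. The rank bound was first obtained in the thesis of de Thanhoffer de V\"olcsey. Short proofs of it were later given by de Thanhoffer de V\"olcsey--Van den Bergh~\cite[proposition~2.3]{dtv-vdb}, using the codimension filtration on the numerical Grothendieck group, and by Kuznetsov~\cite[lemma~3.3, example~3.5]{kuznetsov}, using Riemann--Roch. The quickest route to the second bound that we know of in the literature is to combine Kuznetsov's formulas with the Hodge index theorem, which leaves the essential inequality to that theorem (see remark~\ref{remark:hodge}).

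We give a direct proof, valid in every characteristic. Up to classes of points, a class~$x$ of rank zero is~$[L]-[\cO_S]$ for a line bundle~$L$, and it is unchanged by twisting. Serre duality then makes the Euler form symmetric on such classes. If moreover~$L$ has degree zero, a count of sections bounds~$\chi(x,x)$ from below independently of~$x$, and a quadratic form which is bounded below is nonnegative. So one linear condition makes the Euler form symmetric and two make it nonnegative, which gives the theorem. No intersection theory or computation of a signature is involved.

The individual ideas have classical sources. Lemma~\ref{lemma:rank-zero} is the easy half of the description of the Picard group as a graded piece of the Grothendieck group, which is also used in~\cite[\S3.4]{dtv-vdb}. That the rank bound follows from symmetry on a hyperplane is observed in~\cite[lemma~3.3]{kuznetsov}. Bounding Euler characteristics and passing to multiples is the idea behind Grothendieck's proof of the index theorem~\cite{grothendieck}, see also~\cite[\S V.1]{hartshorne}. The simplification comes from applying this idea to the Euler form itself. That form is bilinear by definition, so the quadratic growth normally supplied by Riemann--Roch is automatic.

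In section~\ref{section:preliminaries} we list the textbook facts that are used. The proof occupies section~\ref{section:obstructions}. In section~\ref{section:application} we extract a further obstruction from it, and show by an example that this does not follow from theorem~\ref{theorem:main}.

\section{Preliminaries}
\label{section:preliminaries}
Throughout, $S$ is a connected smooth projective surface over~$k$, with canonical bundle~$\omega_S$. The Grothendieck groups~$\Kzero(S)$ and~$\Kzero(A)$ of the two categories in~\eqref{equation:embedding} carry the bilinear \emph{Euler form}
\begin{equation}
  \chi([E],[F])=\sum_i(-1)^i\dim_k\Hom(E,F[i]),
\end{equation}
and we set~$\chi^\pm(x,y)=\chi(x,y)\pm\chi(y,x)$. For a sheaf~$F$ we write~$\chi(F)$ for its Euler characteristic. The rank at the generic point defines a homomorphism~$\rk\colon\Kzero(S)\to\mathbb{Z}$.

We rely only on the following facts.
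\begin{enumerate}[label=(F\arabic*)]
  \item\label{fact:generators} The group~$\Kzero(S)$ is generated by the classes of vector bundles. It is also generated by~$[\cO_S]$, the classes~$[\cO_C]$ of integral curves~$C\subset S$, and the classes~$[k_p]$ of closed points~\cite[\S15.1, example~15.1.5]{fulton}.
  \item\label{fact:serre} Serre duality: $\hh^i(E)=\hh^{2-i}(E^\vee\otimes\omega_S)$ for every vector bundle~$E$~\cite[corollary~III.7.7]{hartshorne}. By~\ref{fact:generators} this gives~$\chi(x,y)=\chi(y,x\otimes\omega_S)$ for all~$x,y\in\Kzero(S)$.
  \item\label{fact:bertini} Bertini's theorem: in any projective embedding, $S$ has a smooth irreducible hyperplane section~\cite[theorem~II.8.18, remark~III.7.9.1]{hartshorne}.
  \item\label{fact:curves} A line bundle~$N$ of degree~$e$ on a smooth irreducible projective curve~$H$ satisfies~$\chi(N)=\chi(\cO_H)+e$ and~$\hh^0(N)\leq\max(0,e+1)$. Both follow by adding or removing one point at a time~\cite[\S IV.1]{hartshorne}.
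\end{enumerate}
We fix a hyperplane section~$H$ as in~\ref{fact:bertini}, and define the \emph{degree} of a line bundle~$L$ on~$S$ as~$\deg L=\deg(L|_H)$. Note that~$\deg\cO_S(H)\geq1$.

For~$x,x'\in\Kzero(S)$ we write~$x\equiv x'$ if~$x-x'$ is an integral combination of classes~$[k_p]$. This relation is preserved by tensoring with a line bundle. We have~$\chi(y,[k_p])=\rk y$, since this holds for vector bundles, and then~$\chi([k_p],y)=\rk y$ by~\ref{fact:serre}. Hence for classes \emph{of rank zero}
\begin{equation}
  \label{equation:points}
  x\equiv x'\text{ and }y\equiv y'\quad\Longrightarrow\quad\chi(x,y)=\chi(x',y').
\end{equation}

\section{Obstructions to embedding algebras into derived categories of surfaces}
\label{section:obstructions}
We prove two lemmas on line bundles in section~\ref{section:line-bundles}, and apply them to the Euler form in section~\ref{section:euler-forms}.

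\subsection{Line bundles}
\label{section:line-bundles}

\begin{lemma}
  \label{lemma:rank-zero}
  For every~$x\in\Kzero(S)$ of rank zero there is a line bundle~$L$ such that
  \begin{equation}
    x\equiv[L\otimes M]-[M]\quad\text{for all line bundles }M.
  \end{equation}

  \begin{proof}
    Let~$C$ be an integral curve and~$M$ a line bundle on~$S$. Embed~$M|_C$ in the sheaf of rational functions on~$C$. Its intersection with~$\cO_C$ has finite colength in both sheaves, so
    \begin{equation}
      \label{equation:one-curve}
      [M]-[M(-C)]=[M|_C]\equiv[\cO_C].
    \end{equation}
    By~\ref{fact:generators} we can write~$x\equiv\sum_in_i[\cO_{C_i}]$ with~$n_i\in\mathbb{Z}$. Take~$L=\cO_S(\sum_in_iC_i)$, pass from~$M$ to~$L\otimes M$ by adding or subtracting one curve at a time, and apply~\eqref{equation:one-curve} at each step.
  \end{proof}
\end{lemma}

\begin{lemma}
  \label{lemma:bounded}
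  There is a constant~$c$ such that~$\chi(L)\leq c$ for all line bundles~$L$ of degree zero.

  \begin{proof}
    Let~$M$ be a line bundle of any degree~$e$, and filter~$\HH^0(S,M)$ by the order of vanishing~$j\geq0$ along~$H$. The $j$th quotient injects into the space of sections of~$M(-jH)|_H$, which has degree at most~$e-j$. By~\ref{fact:curves} this quotient vanishes for~$j>e$, and has dimension at most~$e+1$ otherwise. So~$\hh^0(M)\leq(e+1)^2$. For~$L$ of degree zero, \ref{fact:serre} now gives
    \begin{equation*}
      \chi(L)\leq\hh^0(L)+\hh^0(L^\vee\otimes\omega_S)\leq1+(\deg\omega_S+1)^2.\qedhere
    \end{equation*}
  \end{proof}
\end{lemma}

\subsection{Euler forms}
\label{section:euler-forms}
The first lemma suffices to control the anti-symmetrisation.

\begin{theorem}
  \label{theorem:symmetric}
  If~$x,y\in\Kzero(S)$ have rank zero, then~$\chi(x,y)=\chi(y,x)$.

  \begin{proof}
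    Lemma~\ref{lemma:rank-zero}, applied with~$M=\cO_S$ and with~$M=\omega_S$, shows that
    \begin{equation}
      x\otimes\omega_S\equiv[L\otimes\omega_S]-[\omega_S]\equiv x.
    \end{equation}
    So~$\chi(x,y)=\chi(y,x\otimes\omega_S)=\chi(y,x)$ by~\ref{fact:serre} and~\eqref{equation:points}.
  \end{proof}
\end{theorem}

For the symmetrisation we impose one more linear condition.

\begin{theorem}
  \label{theorem:nonnegative}
  If~$x\in\Kzero(S)$ has rank zero and~$\chi(x,[\cO_H])=0$, then~$\chi(x,x)\geq0$.

  \begin{proof}
    Write~$x\equiv[L]-[\cO_S]$ using lemma~\ref{lemma:rank-zero}. By~\eqref{equation:points} and~\ref{fact:curves} we have
    \begin{equation}
      0=\chi(x,[\cO_H])=\chi(L^\vee|_H)-\chi(\cO_H)=-\deg L.
    \end{equation}
    Hence lemma~\ref{lemma:bounded} applies to~$L$ and~$L^\vee$, and by~\eqref{equation:points} again
    \begin{equation}
      \chi(x,x)=2\chi(\cO_S)-\chi(L)-\chi(L^\vee)\geq2\chi(\cO_S)-2c.
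    \end{equation}
    This bound is independent of~$x$, and every multiple~$nx$ satisfies the hypotheses as well. So~$n^2\chi(x,x)\geq2\chi(\cO_S)-2c$ for all~$n$, which forces~$\chi(x,x)\geq0$.
  \end{proof}
\end{theorem}

Now suppose that an embedding~\eqref{equation:embedding} is given. It induces a homomorphism~$\Phi\colon\Kzero(A)\to\Kzero(S)$ preserving the Euler forms. In the finite-dimensional space~$V=\Kzero(A)\otimes\mathbb{R}$ consider the subspaces
\begin{equation}
  V_1=\{v\in V\mid\rk\Phi(v)=0\},\qquad V_2=\{v\in V_1\mid\chi(\Phi(v),[\cO_H])=0\}.
\end{equation}
Each inclusion in~$V_2\subseteq V_1\subseteq V$ has codimension at most~$1$. The defining equations have integer coefficients, so rational vectors are dense in both subspaces. By theorems~\ref{theorem:symmetric} and~\ref{theorem:nonnegative} it follows that~$\chi_A^-$ vanishes on~$V_1\times V_1$, and that~$\chi_A^+$ is positive semidefinite on~$V_2$. The next two corollaries complete the proof of theorem~\ref{theorem:main}.

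\begin{corollary}
  \label{corollary:rank}
  If~$A$ admits an embedding~\eqref{equation:embedding}, then~$\rk\chi_A^-\leq2$.

  \begin{proof}
    Extend a basis of~$V_1$ to a basis of~$V$. The matrix of~$\chi_A^-$ is then zero outside its last row and last column.
  \end{proof}
\end{corollary}

\begin{corollary}
  \label{corollary:signature}
  If~$A$ admits an embedding~\eqref{equation:embedding}, then every subspace of~$V$ on which~$\chi_A^+$ is negative definite has dimension at most~$2$.

  \begin{proof}
    Such a subspace meets~$V_2$ only in zero, so it injects into~$V/V_2$.
  \end{proof}
\end{corollary}

\begin{remark}
  \label{remark:hodge}
  For~$x=[\cO_S(D)]-[\cO_S]$ one has~$\chi(x,x)=-D^2$, see~\cite[lemma~2.4]{dtv-vdb}. So theorem~\ref{theorem:nonnegative} amounts to the Hodge index inequality, namely that~$D\cdot H=0$ implies~$D^2\leq0$, and this has been proved along the way. The equality case and the finiteness of~$\rho$ are needed for the exact signature~$(\rho,2)$ computed in~\cite[theorem~3.8]{br}. We do not recover that intermediate result, as theorem~\ref{theorem:main} does not require it.
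\end{remark}

\section{A further obstruction}
\label{section:application}
The two subspaces in the proof are nested, and this ties~$\chi_A^+$ to~$\chi_A^-$.

\begin{corollary}
  \label{corollary:radical}
  Suppose that~$A$ admits an embedding~\eqref{equation:embedding} and that~$\chi_A^-\neq0$. Then the radical of~$\chi_A^-$ contains no plane on which~$\chi_A^+$ is negative definite.

  \begin{proof}
    If the radical contained a vector~$v\notin V_1$, then~$V=V_1+\mathbb{R}v$ and~$\chi_A^-$ would vanish. So the radical lies in~$V_1$, and a negative definite subspace of it injects into~$V_1/V_2$.
  \end{proof}
\end{corollary}

This condition already gives new information for algebras with four simple modules.

\begin{example}
  Consider the matrix
  \begin{equation}
    G=(g_{ij})=
    \begin{pmatrix}
      1 & 3 & 5 & 4 \\
      0 & 1 & 4 & 5 \\
      0 & 0 & 1 & 3 \\
      0 & 0 & 0 & 1
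    \end{pmatrix}.
  \end{equation}
  Let~$Q$ be the quiver on four vertices with~$g_{ij}$ arrows from~$i$ to~$j$ for~$i<j$, and let~$A$ be the quotient of~$kQ$ by all paths of length~$2$. As~$Q$ is acyclic, $A$ has finite global dimension. In the basis of indecomposable projectives its Euler form is given by~$G$, up to a transposition which does not affect what follows.

  The matrix~$G-G^{\mathrm{t}}$ has rank~$2$, with kernel spanned by
  \begin{equation}
    u=(4,-5,3,0),\qquad w=(0,3,-5,4).
  \end{equation}
  The matrix~$G+G^{\mathrm{t}}$ has eigenvalues~$14,0,-2,-4$, with respective eigenvectors
  \begin{equation}
    (1,1,1,1),\quad(1,-1,1,-1),\quad(1,-1,-1,1),\quad(1,1,-1,-1).
  \end{equation}
  So~$A$ satisfies both conditions of theorem~\ref{theorem:main}. However, the Gram matrix of~$\chi_A^+$ on~$u,w$ is
  \begin{equation}
    \begin{pmatrix}
      -20 & 12 \\
      12 & -20
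    \end{pmatrix},
  \end{equation}
  which is negative definite. By corollary~\ref{corollary:radical}, $\Db(\catmod/A)$ does not embed into the derived category of any smooth projective surface.
\end{example}

\begin{thebibliography}{9}

\bibitem{br}
Pieter Belmans and Theo Raedschelders, \emph{Embeddings of algebras in derived categories of surfaces}, Proc. Amer. Math. Soc. \textbf{145} (2017), 2757--2770. Numbering as in arXiv:1501.04197.

\bibitem{dtv-vdb}
Louis de Thanhoffer de V\"olcsey and Michel Van den Bergh, \emph{On an analogue of the Markov equation for exceptional collections of length 4}, 2016, arXiv:1607.04246.

\bibitem{fulton}
William Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{grothendieck}
Alexander Grothendieck, \emph{Sur une note de Mattuck--Tate}, J. Reine Angew. Math. \textbf{200} (1958), 208--215.

\bibitem{hartshorne}
Robin Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics, vol.~52, Springer, 1977.

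\bibitem{kuznetsov}
Alexander Kuznetsov, \emph{Exceptional collections in surface-like categories}, Sb. Math. \textbf{208} (2017), 1368--1398. Numbering as in arXiv:1703.07812.

\bibitem{okawa}
Shinnosuke Okawa, \emph{Semi-orthogonal decomposability of the derived category of a curve}, Adv. Math. \textbf{228} (2011), 2869--2873.

\bibitem{orlov}
Dmitri Orlov, \emph{Smooth and proper noncommutative schemes and gluing of DG categories}, Adv. Math. \textbf{302} (2016), 59--105.

\end{thebibliography}

\end{document}
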